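\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}{|\!|\!|}

\begin{document}

\title[Continuous dependence by integration by parts]
{Continuous dependence for semilinear stochastic evolution equations by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kunze and van Neerven that the mild solution of
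\[
dX(t)=[AX(t)+F(t,X(t))]\,dt+G(t,X(t))\,dW_H(t),\qquad X(0)=\xi,
\]
in a UMD Banach space $E$ depends continuously on $A$, $F$, $G$ and $\xi$. An integration by parts replaces both convolutions by one deterministic operator on H\"older continuous $L^p(\Omega;E)$-valued functions, and the equation is then solved by a contraction on the whole time interval. Neither $\g$-boundedness nor the factorization method is used. The compensated solutions converge in $L^p(\Omega;C^\lambda([0,T];E))$, with the same exponent $p$ as the initial data. The application to parabolic SPDEs with measurable coefficients is also proved directly.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the stochastic Cauchy problem
\begin{equation}\label{SCP}\tag{SCP}
\left\{
\begin{aligned}
dX(t)&=[AX(t)+F(t,X(t))]\,dt+G(t,X(t))\,dW_H(t),\quad t\in[0,T],\\
X(0)&=\xi,
\end{aligned}\right.
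\end{equation}
in a UMD Banach space $E$. The operator $A$ generates an analytic $C_0$-semigroup $S$, the noise $W_H$ is a cylindrical Brownian motion in a Hilbert space $H$, and $F$ and $G$ are Lipschitz continuous in the sense of Section \ref{s.solution}.

Kunze and van Neerven \cite[Theorems 4.3 and 4.7]{KN11} showed that strong convergence of the data, with uniform sectoriality and Lipschitz constants, implies convergence of the mild solutions $X$, and also of the compensated solutions $X-S(\cdot)\xi$ in H\"older norms. We give a simpler proof. Our Theorem \ref{t.abstract} contains both of their theorems. It also reaches the moment of order $p$ of the initial data, in place of the moments of order $q<p$, and it needs no relation between $p$ and the type of $E$.

For Hilbert spaces, results of this kind can be found in Da Prato and Zabczyk \cite{DZ} and in Marinelli, Di Persio and Ziglio \cite{MDZ}. Brze\'zniak \cite{Brz} treated UMD spaces with type $2$. The proof in \cite{KN11} builds on the existence theory of van Neerven, Veraar and Weis \cite{NVW08}. It uses $\g$-boundedness, the Kalton--Weis multiplier theorem and an approximation lemma for such multipliers, factorization, a Besov embedding, and a lemma for joining short time intervals. The result was extended to locally Lipschitz coefficients in \cite{KN12}. Cox and Hausenblas \cite{CH} obtained rates when the resolvents converge in norm. Their argument is the closest to ours: it replaces factorization by differentiation of the kernel and Kolmogorov's theorem, but still relies on $\g$-bounded multipliers.

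We start from the formula
\begin{equation}\label{eq.intro}
\int_0^t S(t-s)\,dZ(s)=S(T)Z(t)-\int_0^T AS(\sigma)[Z(t)-Z(t-\sigma)]\,d\sigma,
\end{equation}
where $dZ=F\,dt+G\,dW_H$ and $Z=0$ on $(-\infty,0]$. On the right the semigroup stands outside the stochastic integral. Operator norm bounds therefore suffice to estimate the convolution, and dominated convergence suffices to pass to the limit. Apart from this we need one estimate for $\g$-radonifying norms, which follows by summing a geometric series.

Formula \eqref{eq.intro} is a form of the pathwise mild formula that Pronk and Veraar \cite{PV} used for random generators. Convolutions of analytic semigroups with H\"older paths are studied by Gubinelli, Lejay and Tindel \cite{GLT}. Lemma \ref{l.step} is an elementary weighted variant of the embeddings in \cite{KNVW,NVWc}. From \cite{KN11} we retain the comparison of fixed points, the passage from pointwise to H\"older convergence, and the use of step functions to handle $G$. Our contribution is to run the whole argument in a H\"older space of $L^p(\Omega;E)$-valued functions, where these ingredients are enough.

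The abstract result applies to the equation
\begin{equation}\label{eq.spde}
du=[\operatorname{div}(\mathbf a\nabla u)+\mathbf b\cdot\nabla u+f(u)]\,dt+\sum_{k=1}^K g_k(u)\,dW_k,\qquad u(0)=\xi,
\end{equation}
with Dirichlet boundary conditions on a bounded open set $\OO\subseteq\R^d$, where $W_1,\dots,W_K$ are independent standard Brownian motions. It yields \cite[Theorem 1.1]{KN11}, which we state without its assumption that $\mathbf a$ be symmetric. Throughout, $n$ runs through $\mathbb N\cup\{\infty\}$, and the index $\infty$ marks the limit problem.

\begin{thm}\label{t.main}
Let $\mathbf a_n\in L^\infty(\OO;\R^{d\times d})$, $\mathbf b_n\in L^\infty(\OO;\R^d)$ and $f_n,g_{k,n}:\R\to\R$. Suppose that, for some $\kappa,C>0$ and all $n$ and $k$,
\begin{enumerate}
\item[(i)] $\mathbf a_n\mathbf x\cdot\mathbf x\ge\kappa|\mathbf x|^2$ for all $\mathbf x\in\R^d$;
\item[(ii)] $\|\mathbf a_n\|_\infty,\ \|\mathbf b_n\|_\infty\le C$;
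\item[(iii)] $f_n$ and $g_{k,n}$ are Lipschitz continuous with constant $C$;
\item[(iv)] $\mathbf a_n\to\mathbf a_\infty$ and $\mathbf b_n\to\mathbf b_\infty$ almost everywhere;
\item[(v)] $f_n\to f_\infty$ and $g_{k,n}\to g_{k,\infty}$ pointwise.
\end{enumerate}
Let $1<r<\infty$ and $\xi_n\to\xi_\infty$ in $L^r(\OO)$. Denote by $u_n$ the corresponding mild solutions of \eqref{eq.spde} and by $S_n$ the semigroups on $L^r(\OO)$ generated by the linear parts. Then, for all $1\le q<\infty$ and $0\le\lambda<\frac12$,
\[
u_n-S_n(\cdot)\xi_n\to u_\infty-S_\infty(\cdot)\xi_\infty\quad\text{in }L^q(\Omega;C^\lambda([0,T];L^r(\OO))),
\]
and $u_n\to u_\infty$ in $L^q(\Omega;C([0,T];L^r(\OO)))$.
\end{thm}

Section \ref{s.gamma} contains the estimate for $\g$-radonifying norms. In Section \ref{s.solution} we prove \eqref{eq.intro} and solve \eqref{SCP}. Continuous dependence is proved in Section \ref{s.dependence}, and Theorem \ref{t.main} in Section \ref{s.application}.

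Spaces are real, and are complexified when resolvents are considered. We fix $T>0$ and $2<p<\infty$, and write $\|\cdot\|_p$ for the norm of $L^p(\Omega;E)$. Constants implied by $\lesssim$ and $\eqsim$ may depend on $E$, $T$, the exponents, and the constants in the hypotheses, but never on $n$.

\section{An estimate for $\g$-radonifying norms}\label{s.gamma}

We recall a few definitions from \cite[Chapters 7 and 9]{HNVW}. Let $(\g_j)$ be independent standard Gaussian variables. For a Hilbert space $\mathscr H$, the space $\g(\mathscr H,E)$ is the completion of the finite rank operators in the norm
\[
\Big\|\sum_j h_j\otimes x_j\Big\|^2=\E\Big\|\sum_j\g_jx_j\Big\|^2,\qquad (h_j)\text{ orthonormal}.
\]
For an interval $I$ we put $\g(I;H,E)=\g(L^2(I;H),E)$ and $\g(I;E)=\g(L^2(I),E)$. A function $\Phi:I\to\mathscr L(H,E)$ is identified with the operator $h\mapsto\int_I\Phi(t)h(t)\,dt$, the integral being taken weakly. For $B\in\mathscr L(E)$ and $m\in L^\infty(I)$ the \emph{ideal property} gives
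\[
\|mB\Phi\|_{\g(I;H,E)}\le\|m\|_\infty\|B\|\,\|\Phi\|_{\g(I;H,E)}.
\]
The Banach space $L^2_\g(I;E)=L^2(I;E)\cap\g(I;E)$ carries the sum of the two norms. For a process $X$ we abbreviate
\[
\|X\|_I:=\|X\|_{L^p(\Omega;L^2_\g(I;E))}.
\]

Every UMD space has some type $\tau\in(1,2]$, which we fix. This means that $(\E\|\sum_j\g_jx_j\|^2)^{1/2}\lesssim(\sum_j\|x_j\|^\tau)^{1/\tau}$ for finite sequences in $E$. Let $I_j\subseteq I$ be disjoint intervals of length $h$, and let $x_j\in L^p(\Omega;E)$. Since $\tau\le2<p$, the type inequality and Minkowski's inequality give
\begin{equation}\label{eq.type}
\Big\|\sum_j\one_{I_j}x_j\Big\|_I\lesssim h^{1/2}\Big(\sum_j\|x_j\|_p^\tau\Big)^{1/\tau}.
\end{equation}

Let $\frac1\tau-\frac12<\theta<\frac12$ and $0<b\le T$. For a process $X$ with continuous paths, let $N_b(X)$ be the least $N$ such that
\[
\|X(t)\|_p\le N,\qquad \|X(t)-X(s)\|_p\le N\Big(\frac{t-s}{t}\Big)^\theta\qquad(0\le s<t\le b).
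\]
The denominator $t$ allows for orbits of analytic semigroups.

\begin{lem}\label{l.step}
Suppose that $N_b(X)<\infty$.
\begin{enumerate}
\item For every interval $I\subseteq(0,b)$ we have $\|X\|_I\lesssim|I|^{1/2}N_b(X)$, and almost every path of $X$ is a limit of step functions in $L^2_\g(I;E)$.
\item For $0\le\alpha<\frac12$ we have $\|(b-\cdot)^{-\alpha}X\|_{L^p(\Omega;\g(0,b;E))}\lesssim N_b(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $N=N_b(X)$. Divide $I$ into $2^k$ equal parts with endpoints $t_0<\dots<t_{2^k}$, and let $X^k=X(t_j)$ on $(t_{j-1},t_j]$. On this interval $X^k-X^{k-1}$ vanishes if $j$ is even, and equals $X(t_j)-X(t_{j+1})$ if $j$ is odd. We have $(t_{j+1}-t_j)/t_{j+1}\le1/j$ and $\theta\tau<1$. Hence, by \eqref{eq.type},
\[
\|X^k-X^{k-1}\|_I\lesssim N(2^{-k}|I|)^{1/2}\Big(\sum_{j\le2^k}j^{-\theta\tau}\Big)^{1/\tau}
\lesssim N|I|^{1/2}\,2^{-k(\theta+\frac12-\frac1\tau)}.
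\]
This is summable in $k$, and $\|X^0\|_I\lesssim N|I|^{1/2}$. So $X^k$ converges in $L^2_\g(I;E)$, almost surely and in $L^p(\Omega)$. By path continuity the limit is $X$.

(2) Apply (1) and the ideal property on each interval $(b-2^{-j}b,\,b-2^{-j-1}b)$, $j\ge0$. The resulting bounds $N(2^{-j}b)^{\frac12-\alpha}$ are summable.
\end{proof}

\section{Mild solutions of semilinear equations}\label{s.solution}

Let $E$ be a UMD space and $W_H$ a cylindrical Brownian motion with respect to a filtration $(\F_t)$. As usual we may take $H$ separable and include the null sets in $\F_0$. We need two standard facts from probability.

The first is the It\^o estimate \cite[Theorem 3.6]{NVW07}. Let $\Phi$ be an $\mathscr L(H,E)$-valued process such that $\Phi h$ is strongly measurable and adapted for all $h\in H$. If $\Phi$ belongs to $L^p(\Omega;\g(0,T;H,E))$, then it is stochastically integrable and
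\begin{equation}\label{eq.ito}
\Big\|\int_0^T\Phi\,dW_H\Big\|_p\lesssim\|\Phi\|_{L^p(\Omega;\g(0,T;H,E))}.
\end{equation}

For the second, let $C_0^\beta$ be the space of $\beta$-H\"older functions $Y:[0,T]\to L^p(\Omega;E)$ with $Y(0)=0$. We extend them by zero to negative times and write $[Y]_{\beta,t}$ for the H\"older seminorm on $[0,t]$. If $0\le\lambda<\beta-\frac1p$, then by Kolmogorov's theorem \cite[Theorem I.2.1 and its proof]{RY} each $Y\in C_0^\beta$ has a continuous version, and
\begin{equation}\label{eq.kolm}
\|Y\|_{L^p(\Omega;C^\lambda([0,T];E))}\lesssim[Y]_{\beta,T}.
\end{equation}

Let $\xi\in L^p(\Omega,\F_0;E)$. The hypotheses on the coefficients are as follows.
\begin{itemize}
\item[(A)] $A$ is closed and densely defined, and for some $M\ge1$ and $w\in\R$ its resolvent exists and satisfies $\|(z-w)R(z,A)\|\le M$ whenever $\Re z>w$.
\item[(F)] $F:[0,T]\times\Omega\times E\to E$ is strongly measurable and adapted for each fixed $x\in E$. For all $t,\omega,x,y$,
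\[
\|F(t,\omega,x)-F(t,\omega,y)\|\le L\|x-y\|,\qquad\|F(t,\omega,x)\|\le L(1+\|x\|).
\]
\item[(G)] $G:[0,T]\times\Omega\times E\to\mathscr L(H,E)$ is such that $G(\cdot,\cdot,x)h$ is strongly measurable and adapted for all $x$ and $h$. For all $\omega$, all Borel probability measures $\mu$ on $(0,T)$, and all $\phi,\psi$ in $L^2_\g(\mu;E):=L^2(\mu;E)\cap\g(L^2(\mu),E)$,
\begin{align*}
\|G(\cdot,\omega,\phi)-G(\cdot,\omega,\psi)\|_{\g(L^2(\mu;H),E)}&\le L\|\phi-\psi\|_{L^2_\g(\mu;E)},\\
\|G(\cdot,\omega,\phi)\|_{\g(L^2(\mu;H),E)}&\le L(1+\|\phi\|_{L^2_\g(\mu;E)}).
\end{align*}
\end{itemize}
In \cite{KN11} condition (G) is imposed for all finite measures, which is more restrictive. The normalization used here is that of \cite{KN12}. Dirac measures show that $G$ is continuous in $x$, so $G(\cdot,X)h$ is strongly measurable and adapted when $X$ is continuous and adapted.

Under (A), the operator $A$ generates an analytic $C_0$-semigroup $S$ \cite[Section II.4.a]{EN}, and for $0\le s<t\le2T$ we have
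\begin{equation}\label{eq.S}
\|S(t)\|\lesssim1,\qquad\|AS(t)\|\lesssim\frac1t,\qquad\|S(t)-S(s)\|\lesssim\frac{t-s}{t},
\end{equation}
with constants depending only on $M$, $w$ and $T$. The third bound follows from the first if $s\le t/2$, and from the second otherwise.

A \emph{mild solution} is a continuous adapted process $X$ such that, for each $t\in[0,T]$, the following integrals exist and, almost surely,
\begin{equation}\label{eq.mild}
X(t)-S(t)\xi=\int_0^tS(t-s)F(s,X(s))\,ds+\int_0^tS(t-s)G(s,X(s))\,dW_H(s).
\end{equation}
For a continuous adapted process $X$ with $\|X\|_{(0,T)}<\infty$, put
\[
Z(X)(t)=\int_0^tF(s,X(s))\,ds+\int_0^tG(s,X(s))\,dW_H(s).
\]
Let $I=(s,t)$. Conditions (F) and (G), with $\mu$ the uniform distribution on $I$, give
\begin{equation}\label{eq.growth}
\|F(\cdot,X)\|_{L^p(\Omega;L^1(I;E))}+\|G(\cdot,X)\|_{L^p(\Omega;\g(I;H,E))}\lesssim|I|^{1/2}+\|X\|_I,
\end{equation}
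together with the corresponding Lipschitz estimate. By \eqref{eq.ito}, the increments over $I$ therefore satisfy
\begin{equation}\label{eq.Z}
\big\|Z(X)\big|_s^t\big\|_p\lesssim|I|^{1/2}+\|X\|_I,\qquad
\big\|(Z(X)-Z(X'))\big|_s^t\big\|_p\lesssim\|X-X'\|_I.
\end{equation}

For $Z\in C_0^\beta$ with $\beta>0$, define
\begin{equation}\label{eq.K}
\K Z(t)=S(T)Z(t)-\int_0^TAS(\sigma)[Z(t)-Z(t-\sigma)]\,d\sigma.
\end{equation}
The integrand is $O(\sigma^{\beta-1})$ in $L^p(\Omega;E)$, so the integral converges. If $Z$ is adapted, so is $\K Z$.

\begin{lem}\label{l.K}
Assume {\rm(A)}, {\rm(F)} and {\rm(G)}.
\begin{enumerate}
\item If $0<\theta<\beta\le\frac12$, then $\K$ maps $C_0^\beta$ into $C_0^\theta$, and $[\K Z]_{\theta,t}\lesssim[Z]_{\beta,t}$ for all $t\le T$.
\item Let $X$ be continuous and adapted, with $\sup_I|I|^{-\delta}\|X\|_I<\infty$ for some $0<\delta\le\frac12$. Then $Z(X)\in C_0^\delta$, and the right-hand side of \eqref{eq.mild} exists and equals $\K Z(X)(t)$.
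\end{enumerate}
\end{lem}

\begin{proof}
(1) Over a subinterval of $[0,t]$ of length $h$, the increment of $Z-Z(\cdot-\sigma)$ has norm at most
\[
2[Z]_{\beta,t}\min\{\sigma,h\}^\beta\le2[Z]_{\beta,t}\,\sigma^{\beta-\theta}h^\theta.
\]
Now use \eqref{eq.S} and the integrability of $\sigma^{\beta-\theta-1}$.

(2) The first assertion follows from \eqref{eq.Z}. Put $\Phi=G(\cdot,X)$ and $I_\sigma=(t-\sigma,t)\cap(0,t)$. Since $S(t-s)=S(T)-\int_{t-s}^TAS(\sigma)\,d\sigma$ for $0<s<t$, we have pointwise
\begin{equation}\label{eq.parts}
\one_{(0,t)}S(t-\cdot)\Phi=S(T)\one_{(0,t)}\Phi-\int_0^TAS(\sigma)\one_{I_\sigma}\Phi\,d\sigma.
\end{equation}
By \eqref{eq.growth} and the ideal property, the integrand is a continuous function of $\sigma\in(0,T]$ with values in the adapted elements of $L^p(\Omega;\g(0,T;H,E))$, and its norm is $O(\sigma^{\delta-1})$. It is thus Bochner integrable. Its Bochner integral agrees with the pointwise one by Fubini's theorem, as one sees by testing against functions that vanish near $s=t$.

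So \eqref{eq.parts} holds in $L^p(\Omega;\g(0,T;H,E))$. By \eqref{eq.ito} its left-hand side is stochastically integrable, and the stochastic integral commutes with the integral over $\sigma$. This gives the stochastic part of the formula. The same argument in $L^p(\Omega;L^1(0,T;E))$, with $\Phi=F(\cdot,X)$, gives the other part.
\end{proof}

Fix $\theta$ with $\max\{\frac1p,\frac1\tau-\frac12\}<\theta<\frac12$. Let $\Y$ be the Banach space of adapted elements of $C_0^\theta$, of which we always take continuous versions. Each $\nu>0$ gives an equivalent norm
\[
\tn Y\tn=\sup_{0<t\le T}e^{-\nu t}[Y]_{\theta,t}
\]
on $\Y$. From \eqref{eq.S} and the definition of $N_b$ we obtain
\begin{equation}\label{eq.N}
N_T(S(\cdot)\xi)\lesssim\|\xi\|_p,\qquad N_b(Y)\lesssim[Y]_{\theta,b}\quad(Y\in\Y).
\end{equation}
Hence, by Lemma \ref{l.step} and \eqref{eq.Z},
\begin{equation}\label{eq.half}
[Z(S(\cdot)\xi+Y)]_{\frac12,T}\lesssim1+\|\xi\|_p+[Y]_{\theta,T}.
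\end{equation}
By Lemma \ref{l.K}(1), the formula $\Lambda Y=\K Z(S(\cdot)\xi+Y)$ therefore defines a map $\Lambda:\Y\to\Y$.

\begin{prop}\label{p.fixed}
There is a $\nu$, depending on the data only through $M$, $w$ and $L$, such that $\tn\Lambda Y-\Lambda Y'\tn\le\frac12\tn Y-Y'\tn$ for all $Y,Y'\in\Y$. If $Y$ is the fixed point of $\Lambda$, then $X=S(\cdot)\xi+Y$ is a mild solution of \eqref{SCP}.
\end{prop}

\begin{proof}
Choose $\beta\in(\theta,\frac12)$ and put $D=Y-Y'$. Cut $I=(s,t)$ at the points $t-j/\nu$ and apply Lemma \ref{l.step} and \eqref{eq.N} to each piece. This gives
\[
\|D\|_I\lesssim\min\{t-s,\nu^{-1}\}^{1/2}\sum_{j\ge0}e^{\nu t-j}\tn D\tn
\lesssim(t-s)^\beta\,\nu^{\beta-\frac12}e^{\nu t}\tn D\tn,
\]
with constants independent of $\nu$. By \eqref{eq.Z} and Lemma \ref{l.K}(1),
\[
[\Lambda Y-\Lambda Y']_{\theta,t}\lesssim\nu^{\beta-\frac12}e^{\nu t}\tn D\tn.
\]
Now take $\nu$ large. The last assertion follows from Lemma \ref{l.K}(2) with $\delta=\frac12$.
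\end{proof}

By \eqref{eq.half} and Lemma \ref{l.K}(1), the fixed point lies in $C_0^{\theta'}$ for all $\theta'<\frac12$. It is therefore independent of $\theta$, and does not change when $p$ is decreased.

In \cite{KN11} solutions are sought in the space $V_\alpha^p$, $0\le\alpha<\frac12$, of continuous adapted processes with
\[
\|X\|_{\alpha,p}^p:=\E\|X\|_{C([0,T];E)}^p+\int_0^T\E\|(t-\cdot)^{-\alpha}X\|_{\g(0,t;E)}^p\,dt<\infty.
\]
Lemma \ref{l.step}(2) gives
\begin{equation}\label{eq.V}
\|X\|_{\alpha,p}\lesssim\|X\|_{L^p(\Omega;C([0,T];E))}+N_T(X).
\end{equation}
So our solution belongs to every $V_\alpha^p$. In particular it is the solution considered in \cite{KN11}, which is defined as the unique one in $V_\alpha^p$.

\begin{rem}
This uniqueness goes back to \cite{NVW08}. In the range $\delta:=\alpha-\frac1p>\frac1\tau-\frac12$ used in \cite[Theorem 4.3]{KN11}, it also follows from our lemmas. Let $X\in V_\alpha^p$ be a mild solution and $I=(a,a+\ell)$ with $a+2\ell\le T$. For $a+\ell<t<a+2\ell$ the ideal property gives $\|X\|_{\g(I;E)}\le(2\ell)^\alpha\|(t-\cdot)^{-\alpha}X\|_{\g(0,t;E)}$. Averaging $p$-th powers over $t$ leads to $\|X\|_I\lesssim|I|^\delta\|X\|_{\alpha,p}$, and dyadic splitting towards the right endpoint extends this to all intervals. By Lemma \ref{l.K}, $X-S(\cdot)\xi=\K Z(X)$ lies in $C_0^{\theta'}$ for some $\theta'>\frac1\tau-\frac12$. Lemma \ref{l.step} then improves $\delta$ to $\frac12$. Thus $X-S(\cdot)\xi$ belongs to $\Y$ and is the fixed point of $\Lambda$.
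\end{rem}

\section{Dependence on the coefficients}\label{s.dependence}

We now consider data $(A_n,F_n,G_n,\xi_n)$, $n\in\mathbb N\cup\{\infty\}$, and attach the index $n$ to the objects $S$, $Z$, $\K$, $\Lambda$, $X$, $Y$ of the previous section. We assume:
\begin{itemize}
\item[(U)] Conditions (A), (F) and (G) hold for all $n$ with the same $M$, $w$ and $L$.
\item[(CA)] For some real $z>w$ and all $x\in E$ we have $R(z,A_n)x\to R(z,A_\infty)x$.
\item[(CF)] For almost all $(t,\omega)$ we have $F_n(t,\omega,x)\to F_\infty(t,\omega,x)$ for all $x\in E$.
\item[(CG)] For almost all $\omega$ we have $G_n(\cdot,\omega,x)\to G_\infty(\cdot,\omega,x)$ in $\g(0,T;H,E)$ for all $x\in E$.
\end{itemize}
These conditions follow from (A1), (A2), (F1), (F2), (G1) and (G2) of \cite{KN11}. By the Trotter--Kato theorem \cite[Theorem III.4.8]{EN}, (U) and (CA) imply that $S_n(t)x\to S_\infty(t)x$ for every $x\in E$, locally uniformly in $t\ge0$.

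\begin{thm}\label{t.abstract}
Let $E$ be a UMD space and $2<p<\infty$. Assume {\rm(U)}, {\rm(CA)}, {\rm(CF)} and {\rm(CG)}, and let $\xi_n\to\xi_\infty$ in $L^p(\Omega,\F_0;E)$. Then, for all $0\le\lambda<\frac12-\frac1p$,
\[
X_n-S_n(\cdot)\xi_n\to X_\infty-S_\infty(\cdot)\xi_\infty\quad\text{in }L^p(\Omega;C^\lambda([0,T];E)).
\]
Moreover, $X_n\to X_\infty$ in $V_\alpha^p$ for all $0\le\alpha<\frac12$, and in particular in $L^p(\Omega;C([0,T];E))$.
\end{thm}

By H\"older's inequality, convergence also holds with any $q\in[1,p]$ in place of $p$. The proof needs one more lemma.

\begin{lem}\label{l.conv}
Assume {\rm(U)} and {\rm(CA)}. Let $(J_n)$ be bounded in $C_0^{1/2}$, with $J_n(t)\to J_\infty(t)$ in $L^p(\Omega;E)$ for every $t$. Then $\K_nJ_n\to\K_\infty J_\infty$ in $C_0^\theta$ for all $0<\theta<\frac12$.
\end{lem}

\begin{proof}
We have $\|A_n^2S_n(\sigma)\|\le\|A_nS_n(\sigma/2)\|^2\lesssim\sigma^{-2}$. By Taylor's formula,
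\[
\|A_nS_n(\sigma)-h^{-1}(S_n(\sigma+h)-S_n(\sigma))\|\lesssim h\sigma^{-2}\qquad(0<\sigma,h\le T).
\]
Hence $A_nS_n(\sigma)\to A_\infty S_\infty(\sigma)$ strongly on $E$, and so on $L^p(\Omega;E)$. The integrands in \eqref{eq.K} therefore converge for each $\sigma$, and they are bounded by a multiple of $\sigma^{-1/2}$. Thus $D_n:=\K_nJ_n-\K_\infty J_\infty$ tends to zero at every $t$.

Let $\theta<\beta<\frac12$. By Lemma \ref{l.K}(1), $(D_n)$ is bounded in $C_0^\beta$. It is thus equicontinuous and tends to zero uniformly. It follows that
\[
[D_n]_{\theta,T}\le\Big(2\sup_t\|D_n(t)\|_p\Big)^{1-\theta/\beta}[D_n]_{\beta,T}^{\theta/\beta}\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.abstract}]
Choose $\theta$ with $\max\{\lambda+\frac1p,\frac1\tau-\frac12\}<\theta<\frac12$, and put $U_n=S_n(\cdot)\xi_n$, so that $X_n=U_n+Y_n$.

\smallskip
\emph{Step 1} -- The initial values. The operators $x\mapsto S_n(\cdot)x$ from $E$ to $C([0,T];E)$ are uniformly bounded and converge strongly. By dominated convergence,
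\[
\eps_n:=\|U_n-U_\infty\|_{L^p(\Omega;C([0,T];E))}\to0.
\]
The increment of $U_n-U_\infty$ over $(s,t)$ has norm at most $2\eps_n$. By \eqref{eq.S} it is also at most a constant times $(t-s)/t$. Taking a geometric mean of these bounds, we get
\begin{equation}\label{eq.U}
N_T(U_n-U_\infty)\lesssim\eps_n+\eps_n^{1-\theta}\to0.
\end{equation}

\emph{Step 2} -- The nonlinearities. Fix $\omega$ outside a null set. The maps $\phi\mapsto G_n(\cdot,\omega,\phi)$ from $L^2_\g(0,T;E)$ to $\g(0,T;H,E)$ are uniformly Lipschitz continuous. By (CG) and the ideal property they converge at every step function, and hence at every limit of step functions. By Lemma \ref{l.step}, the path $X_\infty(\cdot,\omega)$ is such a limit. Dominated convergence, based on the growth bound in (G), now gives
\[
G_n(\cdot,X_\infty)\to G_\infty(\cdot,X_\infty)\quad\text{in }L^p(\Omega;\g(0,T;H,E)).
\]
By (CF) and dominated convergence, $F_n(\cdot,X_\infty)\to F_\infty(\cdot,X_\infty)$ in $L^p(\Omega;L^1(0,T;E))$. Using \eqref{eq.ito}, we conclude that $Z_n(X_\infty)(t)\to Z_\infty(X_\infty)(t)$ in $L^p(\Omega;E)$ for every $t$.

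\smallskip
\emph{Step 3} -- The fixed points. The functions $J_n:=Z_n(U_n+Y_\infty)$ are bounded in $C_0^{1/2}$ by \eqref{eq.half}. By \eqref{eq.Z}, Lemma \ref{l.step} and \eqref{eq.U},
\[
\|J_n(t)-Z_n(X_\infty)(t)\|_p\lesssim N_T(U_n-U_\infty)\to0.
\]
Together with Step 2 this shows that $J_n(t)\to J_\infty(t)$ for every $t$. Lemma \ref{l.conv} now gives $\Lambda_nY_\infty=\K_nJ_n\to\K_\infty J_\infty=Y_\infty$ in $\Y$. Proposition \ref{p.fixed} holds with one $\nu$ for all $n$, so
\[
\tn Y_n-Y_\infty\tn\le\tfrac12\tn Y_n-Y_\infty\tn+\tn\Lambda_nY_\infty-Y_\infty\tn.
\]
Therefore $Y_n\to Y_\infty$ in $\Y$. By \eqref{eq.kolm} this proves the first assertion. With Step 1 and \eqref{eq.N} it also shows that $X_n-X_\infty$ tends to zero in $L^p(\Omega;C([0,T];E))$ and that $N_T(X_n-X_\infty)\to0$. The second assertion follows from \eqref{eq.V}.
\end{proof}

\section{Application to parabolic SPDEs}\label{s.application}

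Assume (i)--(v) of Theorem \ref{t.main}. We take $H=\R^K$ and the UMD space $E=L^r(\OO)$, and abbreviate $L^s=L^s(\OO)$. On the complex space $H_0^1(\OO)$ consider the forms
\[
\mathfrak a_n[u,v]=\int_\OO\mathbf a_n\nabla u\cdot\overline{\nabla v}-(\mathbf b_n\cdot\nabla u)\overline v\,dx.
\]
For $\Re z$ large, the forms $z(u,v)+\mathfrak a_n[u,v]$ are coercive, uniformly in $n$. The resolvent $R_n(z)$ of the associated operator in $L^2$ sends $\eta$ to the solution $u\in H_0^1(\OO)$ of
\begin{equation}\label{eq.weak}
z(u,v)+\mathfrak a_n[u,v]=(\eta,v)\qquad(v\in H_0^1(\OO)).
\end{equation}
The realization $A_n$ in $L^r$ is the operator whose resolvent agrees with $R_n(z)$ on $L^2\cap L^r$. We bound it by the classical method of testing with $|u|^{r-2}u$; see \cite[Section 7.3]{Pazy} and \cite{Oka}.

\begin{lem}\label{l.A}
The operators $A_n$ exist, satisfy {\rm(A)} with constants independent of $n$, and satisfy {\rm(CA)}.
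\end{lem}

\begin{proof}
\emph{Step 1} -- We show that for each $1<r<\infty$ there is a $w_r>0$ such that
\begin{equation}\label{eq.res}
\|zR_n(z)\eta\|_{L^r}\lesssim\|\eta\|_{L^r}\qquad(\Re z>w_r,\ \eta\in L^2\cap L^r).
\end{equation}
Let $u=R_n(z)\eta$ and $\eps>0$. Put $\rho=(|u|^{2-r}+\eps)^{-1}$ where $u\ne0$, put $\rho=0$ elsewhere, and let $v=\rho u$. The map $\zeta\mapsto\zeta/(|\zeta|^{2-r}+\eps)$, with $0\mapsto0$, is $C^1$ on $\mathbb C=\R^2$ with bounded derivative. So $v\in H_0^1(\OO)$.

Both $\nabla u$ and $\nabla v$ vanish almost everywhere on $\{u=0\}$. Elsewhere write $\nabla u=(\mathbf x+i\mathbf y)u/|u|$ with real vectors $\mathbf x,\mathbf y$. The chain rule gives
\[
\nabla v=\rho(\chi\mathbf x+i\mathbf y)u/|u|,\qquad\chi=1+(r-2)|u|^{2-r}\rho,
\]
and $\chi$ lies between $1$ and $r-1$. With $2c=\kappa\min\{1,r-1\}$ we obtain
\[
\Re(\mathbf a_n\nabla u\cdot\overline{\nabla v})=\rho(\chi\,\mathbf a_n\mathbf x\cdot\mathbf x+\mathbf a_n\mathbf y\cdot\mathbf y)\ge2c\rho|\nabla u|^2.
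\]
Put $P=\int\rho|u|^2$ and $Q=\int\rho|\nabla u|^2$. The first order term of $\mathfrak a_n[u,v]$ is at most a constant times $(PQ)^{1/2}$. For $w_r$ large it follows that
\[
\Re\mathfrak a_n[u,v]\ge cQ-(w_r-1)P,\qquad|\mathfrak a_n[u,v]|\lesssim P+Q.
\]
Let $\Re z>w_r$. Taking real parts in \eqref{eq.weak} gives $P+cQ\le|(\eta,v)|$, and taking absolute values then gives $|z|P\lesssim|(\eta,v)|$. Since $|v|\le|u|^{r-1}$, we have $|v|^{r/(r-1)}\le|u||v|=\rho|u|^2$. H\"older's inequality thus yields $|z|P^{1/r}\lesssim\|\eta\|_{L^r}$. As $\eps\downarrow0$, $P$ increases to $\|u\|_{L^r}^r$, which proves \eqref{eq.res}.

\smallskip
\emph{Step 2} -- Convergence. Let $z$ be real and large, $\eta\in L^\infty$, and $u_n=R_n(z)\eta$. Subtract the equations \eqref{eq.weak} for $n$ and $\infty$ and test with $u_n-u_\infty$. By coercivity and dominated convergence,
\[
\|u_n-u_\infty\|_{H^1}\lesssim\|(\mathbf a_n-\mathbf a_\infty)\nabla u_\infty\|_{L^2}+\|(\mathbf b_n-\mathbf b_\infty)\cdot\nabla u_\infty\|_{L^2}\to0.
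\]
Also, for fixed $n$, we have $zR_n(z)\eta\to\eta$ in $L^2$ as $z\to\infty$, because the operator in $L^2$ is densely defined.

Both families are bounded in $L^{2r}$, by \eqref{eq.res} with exponent $2r$. As $\OO$ is bounded, both converge in $L^r$ by H\"older's inequality. By density and \eqref{eq.res}, the operators $R_n(z)$ extend to $L^r$, and both limits hold for all $\eta\in L^r$. The second limit and the resolvent identity show that $R_n(z)$ is the resolvent of a densely defined operator $A_n$ in $L^r$ \cite[Corollary III.4.7]{EN}. Now \eqref{eq.res} gives (A), and the first limit is (CA).
\end{proof}

\begin{lem}\label{l.FG}
The maps $F_n(u)=f_n(u)$ and $G_n(u)h=\sum_kh_k\,g_{k,n}(u)$ satisfy {\rm(F)} and {\rm(G)} with a constant independent of $n$, as well as {\rm(CF)} and {\rm(CG)}.
\end{lem}

\begin{proof}
By (v), the numbers $f_n(0)$ and $g_{k,n}(0)$ are bounded. With (iii) this gives (F). By dominated convergence, $f_n(u)\to f_\infty(u)$ and $g_{k,n}(u)\to g_{k,\infty}(u)$ in $L^r$ for each $u\in L^r$. This gives (CF) and (CG).

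For (G) we use the isomorphism $\g(\mathscr H,L^r)\simeq L^r(\OO;\mathscr H)$, whose constants depend only on $r$. It is a consequence of Fubini's theorem and the equivalence of Gaussian moments \cite[Lemma 2.1]{NVW08}. It gives
\begin{align*}
\|G_n(\phi)-G_n(\psi)\|_{\g(L^2(\mu;H),L^r)}
&\eqsim\Big\|\Big(\int\sum_k|g_{k,n}(\phi)-g_{k,n}(\psi)|^2\,d\mu\Big)^{1/2}\Big\|_{L^r}\\
&\lesssim\Big\|\Big(\int|\phi-\psi|^2\,d\mu\Big)^{1/2}\Big\|_{L^r}
\eqsim\|\phi-\psi\|_{\g(L^2(\mu),L^r)}.
\end{align*}
The growth bound follows by taking $\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Choose $p>\max\{2,q\}$ so large that $\lambda<\frac12-\frac1p$. By Lemmas \ref{l.A} and \ref{l.FG}, Theorem \ref{t.abstract} applies and gives both assertions.
\end{proof}

The same argument covers random initial values converging in $L^p(\Omega,\F_0;L^r(\OO))$, for any $p>2$, $1\le q\le p$ and $0\le\lambda<\frac12-\frac1p$. This includes \cite[Theorem 5.3]{KN11}.

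\begin{thebibliography}{99}

\bibitem{Brz} Z.~Brze\'zniak, \emph{On stochastic convolution in Banach spaces and applications}, Stochastics Stochastics Rep. 61 (1997), 245--295.

\bibitem{CH} S.~Cox and E.~Hausenblas, \emph{A perturbation result for semi-linear stochastic differential equations in UMD Banach spaces}, J. Evol. Equ. 13 (2013), 795--827; arXiv:1203.1606.

\bibitem{DZ} G.~Da Prato and J.~Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, Cambridge University Press, 1992.

\bibitem{EN} K.-J.~Engel and R.~Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

\bibitem{GLT} M.~Gubinelli, A.~Lejay and S.~Tindel, \emph{Young integrals and SPDEs}, Potential Anal. 25 (2006), 307--326.

\bibitem{HNVW} T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis, \emph{Analysis in Banach Spaces, Volume II}, Springer, 2017.

\bibitem{KNVW} N.~Kalton, J.~van Neerven, M.~Veraar and L.~Weis, \emph{Embedding vector-valued Besov spaces into spaces of $\g$-radonifying operators}, Math. Nachr. 281 (2008), 238--252.

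\bibitem{KN11} M.~Kunze and J.~van Neerven, \emph{Approximating the coefficients in semilinear stochastic partial differential equations}, J. Evol. Equ. 11 (2011), 577--604. Statements and numbering refer to the arXiv preprint.

\bibitem{KN12} M.~Kunze and J.~van Neerven, \emph{Continuous dependence on the coefficients and global existence for stochastic reaction diffusion equations}, J. Differential Equations 253 (2012), 1036--1068; arXiv:1104.4258.

\bibitem{MDZ} C.~Marinelli, L.~Di Persio and G.~Ziglio, \emph{Approximation and convergence of solutions to semilinear stochastic evolution equations with jumps}, J. Funct. Anal. 264 (2013), 2784--2816.

\bibitem{NVWc} J.~van Neerven, M.~Veraar and L.~Weis, \emph{Conditions for stochastic integrability in UMD Banach spaces}, arXiv:0805.1458.

\bibitem{NVW07} J.~van Neerven, M.~Veraar and L.~Weis, \emph{Stochastic integration in UMD Banach spaces}, Ann. Probab. 35 (2007), 1438--1478.

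\bibitem{NVW08} J.~van Neerven, M.~Veraar and L.~Weis, \emph{Stochastic evolution equations in UMD Banach spaces}, J. Funct. Anal. 255 (2008), 940--993.

\bibitem{Oka} N.~Okazawa, \emph{Sectorialness of second order elliptic operators in divergence form}, Proc. Amer. Math. Soc. 113 (1991), 701--706.

\bibitem{Pazy} A.~Pazy, \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, 1983.

\bibitem{PV} M.~Pronk and M.~Veraar, \emph{A new approach to stochastic evolution equations with adapted drift}, J. Differential Equations 256 (2014), 3634--3683; arXiv:1312.0889.

\bibitem{RY} D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\end{thebibliography}

\end{document}
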